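\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\hc}{\mathrm{H.c.}}

\begin{document}

\title{An atomic reservoir that generates EPR-entangled radiation in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A beam of driven atoms can relax two cavity modes to an
Einstein-Podolsky-Rosen (EPR) state. In existing schemes the time and
the number of atoms grow at least linearly with the number $\bar n$ of
photons per mode. We construct a time-independent reservoir which has
the same state as its unique steady state, and reaches it with any
fixed fidelity in a time proportional to $\sqrt{\bar n}$, using
$O(\ln^3\bar n)$ atoms. The atoms are uncorrelated and undetected, and
have random arrival times and velocities. Cavity decay at rate $\kappa$
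leaves an infidelity proportional to $\kappa\bar n^{3/2}$. We prove
that time and infidelity are both optimal, up to constant factors,
among all protocols that act on the field through the atoms, including
those with feedback. We also show that the smallest attainable EPR
variance scales as $\kappa^{2/3}$.
\end{abstract}
\maketitle

Tailored dissipation can both prepare a nonclassical state and maintain
it. The idea was put forward for trapped ions~\cite{reservoir}, where
it has produced squeezed motion~\cite{Kienzler}, and it has been used
to entangle atomic ensembles~\cite{Krauter}. In microwave cavity QED
the natural reservoir is a stream of atoms~\cite{Sarlette}. Pielawa,
Morigi, Vitali, and Davidovich showed that driven two-level atoms,
neither detected nor velocity selected, relax two cavity modes to a
two-mode squeezed vacuum, the optical form of the EPR
state~\cite{P07,P10}. Their scheme becomes slow as the number $\bar n$
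of photons per mode grows, in line with a general trade-off between
entanglement and relaxation time~\cite{PC24}. The known remedies give
up part of what makes a reservoir attractive. Timed qubit pulses
squeeze an oscillator quickly~\cite{pulses}, but they need a known
initial state and do not stabilize the result. The relaxation of spins
has been accelerated by keeping a memory of past quantum
jumps~\cite{PC25} and by sweeping the reservoir
parameters~\cite{steering}.

In this Letter, we show that a reservoir with no memory and no schedule
prepares the EPR state as fast as any control protocol can, up to a
factor that depends only on the required fidelity. The time drops from
order $\bar n$ to order $\sqrt{\bar n}$, and the number of atoms from
order $\bar n$ to order $\ln^3\bar n$. We derive limits that cavity
decay sets on every protocol, and find that the same reservoir has the
smallest possible stationary infidelity, again up to a constant. The
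construction uses three spectator atomic levels. For strictly two-level
atoms we reach the optimal time with a stepped drive.

The mechanism is feedback carried out by the atom itself. An atom
senses the sign of an EPR quadrature and then displaces it towards
zero, as in modular-variable cooling~\cite{deNeeve}. The beam mixes
displacements of all sizes, much as Raman cooling combines pulses that
address different velocity classes~\cite{Raman}. Such kicks would
destroy the target state. We therefore let an atom deliver its kick
only if it has first been flipped by the interaction of
Ref.~\cite{P07}, which never happens in the target, and has then found
the quadrature to be large. Because the atom senses a large quadrature
quickly, the coarse corrections take almost no time.

We consider two modes $a_1,a_2$ with frequencies $\omega_1<\omega_2$,
which lose energy at rate $\kappa$ to a zero-temperature bath. Each
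atom in the cavity couples to them through
$g\sum_\lambda(a_\lambda\ket e\bra g+\hc)$, with $\hbar=1$, and the
mean number of atoms inside is $\eta$. The target $\ket\psi$, with
squeezing $r\ge1$ and $\bar n=\sinh^2r$, is the vacuum of
$b_1=a_1\cosh r-a_2^\dag\sinh r$ and
$b_2=a_2\cosh r-a_1^\dag\sinh r$. We write $F=\bra\psi\rho\ket\psi$ for
the fidelity and $Q=1-\ket\psi\bra\psi$. The EPR variance is
$V=\ave{B^\dag B}-|\ave B|^2$, where $B=a_1-a_2^\dag$. It equals $1$ in
the vacuum and $e^{-2r}$ in the target. Two canonical pairs $x_m,p_m$
are defined by
\begin{equation}
x_1+ix_2=e^rB,\qquad i(p_1+ip_2)=e^{-r}(a_1+a_2^\dag).
\end{equation}
With $n_j=b_j^\dag b_j$, the number of excitations above the target is
$N=n_1+n_2=\frac12\sum_m(x_m^2+p_m^2-1)$. A change of $r$ only rescales
$x_m$ and $p_m$, so the operators $N$ of two targets obey
\begin{equation}
N_r+1\le e^{2|r-r'|}(N_{r'}+1),\label{rescale}
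\end{equation}
where $N_0$ is the photon number. The generator ${\cal L}$ of cavity
decay gives ${\cal L}^\dag N=\kappa(2\bar n-N)\le D/2$, with
$D=\kappa e^{2r}$. Throughout, $c$ and $C$ denote positive numerical
constants that may change from line to line, and $(y)_+=\max(y,0)$.

A classical field at $(\omega_1+\omega_2)/2$, with strength $\Omega$
and detuning $\Delta$, dresses the atom into states $\ket\pm$. When
their splitting $d=\sqrt{\Delta^2+4\Omega^2}$ equals
$(\omega_2-\omega_1)/2$, the rotating-wave Hamiltonian is~\cite{P07}
\begin{equation}
H=\frac g2\Big[\Big(1-\frac\Delta d\Big)a_2^\dag
-\Big(1+\frac\Delta d\Big)a_1\Big]\pi^-+\hc,\label{Heff}
\end{equation}
where $\pi^-=\ket-\bra+=(\pi_x-i\pi_y)/2$. For $\Delta=\pm de^{-2r}$ it
becomes $H_1=-ge^{-r}(b_1\pi^-+\hc)$ or $H_2=ge^{-r}(b_2\pi^++\hc)$.
An atom injected in $\ket+$ for $j=1$, or in $\ket-$ for $j=2$, then
flips only by absorbing a quantum of $b_j$. After a time $\phi e^r/g$
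the flip amplitude is, up to a phase,
$G=b_j\sin(\phi\sqrt{n_j})/\sqrt{n_j}$. Each $p_m$ enters $b_j$ with a
coefficient of modulus $1/2$, so for any function $f$
\begin{equation}
\|[H_j,f(x_m)]\|\le\tfrac12ge^{-r}\max|f'|.\label{comm}
\end{equation}

This bound shows that $H_1$ and $H_2$ alone are slow in every coupling
regime. Take $\kappa=0$ and $f=\min(|x_1|,e^r)$. In the empty cavity
$x_1$ is Gaussian with variance $e^{2r}/2$, which gives
$\ave f>e^r/2$. At fidelity $F$ one has $\ave f\le1+e^r\sqrt{1-F}$.
Since $|d\ave f/dt|\le\eta ge^{-r}/2$, the preparation time obeys
\begin{equation}
\eta gT\ge e^{2r}\big(1-2\sqrt{1-F}\big)-2e^r.\label{slow}
\end{equation}
Moreover, the empty cavity has $\ave N=2\bar n$, and each atom removes
at most one quantum.

The same drive supplies the other couplings we need. At $\Delta=0$,
Eq.~(\ref{Heff}) reads $-\frac g2e^{-r}(x_1\pi_x+x_2\pi_y)$, and a
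$\pi/2$ shift of the drive phase turns it into
$-\frac g2e^{r}(p_1\pi_x+p_2\pi_y)$. A second field, resonant with the
dressed splitting, averages out either one of the two terms, as in
Ref.~\cite{Solano}. Reversing its sign halfway through the zone cancels
its own rotation at every velocity. With fixed atomic rotations between
zones, one thus obtains $\frac g2e^{-r}x_m\pi_x$ and
$\frac g2e^rp_m\pi_y$.

We now build the reservoir. Atoms of class $\alpha$ arrive at random at
rate $R_\alpha$ and cross the cavity one at a time. The field obeys the
micromaser equation~\cite{FJM}
\begin{equation}
\dot\rho=({\cal R}+{\cal L})\rho,\qquad
{\cal R}=\sum_\alpha R_\alpha({\cal E}_\alpha-1),\label{master}
\end{equation}
where ${\cal E}_\alpha$ is the averaged map of one transit. The unknown
velocity multiplies all the interaction times of an atom by a common
factor $\xi$, which we take to be uniform on $[1/2,3/2]$. An overbar
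denotes an average over the random parameters of the atoms. Then
\begin{equation}
\overline{\sin^2\xi z}=\frac12-\frac{\cos2z\sin z}{2z}
\ge\frac13\min(1,z^2).\label{sin}
\end{equation}
For $z\le1$ this follows from $\sin\xi z\ge2\xi z/\pi$. For
$1\le z\le\pi$ it follows from $\cos2z\sin z<1/3$, and for $z\ge\pi$
from $1/z<1/3$.

Two classes are the atoms of Ref.~\cite{P07}, which we call plain. They
undergo $H_1$ or $H_2$ with $\phi=\xi$, and each class arrives at rate
$R$. The other classes carry a quadrature index $m$ and a scale
$\ell=2^k$ with $4\le\ell\le L$, where $L$ is the first power of two
above $e^{3r/2}$. Each arrives at rate $k^2R$. With $v=\xi x_m/\ell$,
such an atom goes through the following steps.

Step 1: It undergoes $H_j$ with $\phi=\xi/\ell$, where $j=1,2$ with
equal probability. The unflipped component is then parked, that is,
transferred to a spectator level that does not couple to the cavity.

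Step 2: The remaining component undergoes $\exp(-iv\pi_x)$, and the
unflipped part is again parked. This is done twice, with a new
spectator level each time.

Step 3: The remaining component is in a known dressed state, which we
label $\pi_z=1$. It undergoes $\exp(-i\zeta v\pi_x/2)$. The zone length
$\zeta$ varies from atom to atom with probability density $e^{-\zeta}$.

Step 4: It undergoes $\exp(-i\beta\xi\ell p_m\pi_y)$, which displaces
$x_m$ by $\beta\xi\ell\pi_y$. The numerical constant $\beta\le1/40$ is
fixed below.

These steps last on average $(6e^r/\ell+2\beta\ell e^{-r})/g$, so that
\begin{equation}
\eta=\frac{2Re^r}{g}\Big[1+\sum_kk^2\Big(\frac6\ell
+\frac{2\beta\ell}{e^{2r}}\Big)\Big]\le C\,\frac{Re^r}g.\label{eta}
\end{equation}

Our main result is that, from any initial state with mean photon number
$n_0$, Eq.~(\ref{master}) gives
\begin{equation}
\int_0^T\!\frac{dt}T(1-F)\le C\Big[\frac{e^r}{\eta gT}
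+\frac{\kappa e^{3r}}{\eta g}+\frac{(n_0+1)r^2}{e^{r}}\Big].
\label{main}
\end{equation}
For $T\to\infty$ the last term can be dropped. For $\kappa=0$ the
target is the unique steady state, and the bound applies to $1-F(T)$
itself. At large $r$ an infidelity $\epsilon$ is then reached in a time
$Ce^r/(\epsilon\eta g)$. The total arrival rate is at most $Cr^3R$, so
this takes $O(r^3/\epsilon)$ atoms.

To prove this, we first compute how an atom of scale $\ell$ changes
$N$. A flip in step 1 lowers $N$ by one. In steps 2 and 3, $p_m$ is
shifted in proportion to $\pi_x$, whose mean vanishes at the start of
each pulse. On average these steps add at most $5\xi^2/4\ell^2<1$ to
$N$. The atom passes step 2 with probability $\sin^4v$, and leaves
step 3 with $\ave{\pi_y}=-\sin\zeta v$, whose mean over $\zeta$ is
$-v/(1+v^2)$. Step 4 adds $\beta\xi\ell x_m\pi_y+(\beta\xi\ell)^2/2$ to
$N$. Altogether,
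\begin{gather}
{\cal E}^\dag N-N\le\overline{G^\dag h(x_m)G},\label{step}\\
h=\beta\ell^2\sin^4v\,\Big[\frac{\beta\xi^2}2-\frac{v^2}{1+v^2}\Big].
\nonumber
\end{gather}
For $|x|\le\ell/2$ we have $h\le6\beta^2x^4/\ell^2$. For
$|x|\ge\ell/2$ we have $|v|\ge1/4$, and the bracket is below $-1/34$.
If also $|x|\le2\ell$, then $|v|\le3$ and $\sin^4v\ge\sin^43$. Hence,
for every $\xi$,
\begin{align}
h&\le6\beta^2f_+^2-c\beta f_-^2,\label{h}\\
f_+&=\min\{x^2/\ell,\,(\ell-|x|)_+\},\nonumber\\
f_-&=\big(\min\{|x|-\ell/2,\,2\ell-|x|\}\big)_+.\nonumber
\end{align}

Both $f_\pm$ have slope at most $2$, so Eq.~(\ref{comm}) gives
$\|[f_\pm(x_m),G]\|\le\xi/\ell$. Together with $G=GQ$, $\|G\|\le1$, and
the triangle inequality, this yields
\begin{align}
G^\dag f_+^2G&\le Q\big(2f_+^2+C/\ell^2\big)Q,\nonumber\\
G^\dag f_-^2G&\ge Q\big(\tfrac12f_-G^\dag Gf_--C/\ell^2\big)Q.
\end{align}
Next, Eq.~(\ref{sin}) gives
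$\overline{G^\dag G}\ge\frac16\sum_j\min(1,n_j/\ell^2)$. Since
$N\ge(x_m^2-1)/2$, and inversion reverses inequalities between positive
operators,
\begin{equation}
\overline{G^\dag G}\ge\frac16\,\frac N{N+\ell^2}
\ge\frac16\,\frac{x_m^2-1}{x_m^2-1+2\ell^2}.
\end{equation}
The last function is at least $1/70$ wherever $f_-\neq0$. We arrive at
\begin{equation}
{\cal E}^\dag N-N\le\beta Q\big(12\beta f_+^2-cf_-^2+C/\ell^2\big)Q.
\label{onescale}
\end{equation}

A single scale heats at small $|x|$ and cools at $|x|\sim\ell$, but in
the sum over scales the cooling wins. Let $W(x)=x^2\ln^2(1+x^2)$, and
let $W_L$ equal $W$ for $|x|\le L$ and vanish elsewhere. Only scales
$\ell\ge|x|$ have $f_+\ne0$, and there $f_+^2\le x^4/\ell^2$. Thus
$\sum_kk^2f_+^2\le C(1+W_L)$. For $3\le|x|\le L$ some scale has
$3\ell/4\le|x|\le3\ell/2$, and there $f_-\ge|x|/6$. Thus
$\sum_kk^2f_-^2\ge cW_L-C$. The sum $\sum_kk^2/\ell^2$ is bounded, and
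by Eq.~(\ref{sin}) the plain atoms contribute at most $-RQ/3$. For a
sufficiently small $\beta$, independent of $r$, we conclude that
\begin{equation}
{\cal R}^\dag N\le-R\,Q\Big[\frac16+c\sum_mW_L(x_m)\Big]Q.\label{key}
\end{equation}

The first term of Eq.~(\ref{key}) settles the steady state. It gives
\begin{equation}
d\ave N/dt\le-R\ave Q/6+D/2,\label{drift}
\end{equation}
so the long-time average of $1-F=\ave Q$ is at most
$3D/R\le C\kappa e^{3r}/\eta g$. For $\kappa=0$ every transit leaves
$\ket\psi$ unchanged, and therefore $F$ never decreases. It follows
that $F\to1$ for all initial states of finite energy. These states are
dense, so the same holds for all initial states.

The second term of Eq.~(\ref{key}) sets the speed. We may assume
$D\le R$ and $(n_0+1)r^2e^{-r}\le1$, since otherwise Eq.~(\ref{main})
is trivial. To handle the region $|x_m|>L$, we compare $\rho$ with an
auxiliary, unnormalized state $\tilde\rho$. It has the same initial
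value and obeys Eq.~(\ref{master}) with an extra term
$-\frac12R\delta\{N,\tilde\rho\}$ during $0<t<1/R$, where
$\delta=W(L)/L^4\le Cr^2e^{-3r}$. One has $W-W_L\le\delta x^4$. The
identity $(x^2+p^2)^2=x^4+p^4+2px^2p-2$ gives
$x_m^4\le(2N+1)^2+2$, and so $Qx_m^4Q\le11N^2$. The extra term changes
$u={\rm Tr}\,N\tilde\rho$ at the rate $-R\delta\,{\rm Tr}\,N^2\tilde\rho$,
and thus supplies the missing tail of $W$:
\begin{equation}
\dot u\le R\Big[1-c\sum_m{\rm Tr}\,QW(x_m)Q\tilde\rho\Big].\label{udot}
\end{equation}

During this interval $P=\sum_m{\rm Tr}\,p_m^2\tilde\rho$ stays bounded.
An atom shifts $p_m$ by an operator of norm at most $C(1+\zeta)/\ell$,
with $\ell=1$ for plain atoms, and $\sum_kk^2/\ell$ is bounded. Decay
adds at most $\kappa$ to $\dot P$. The extra term adds at most
$R\delta$, because $\{N,p_m^2\}=2p_mNp_m-1$. Hence
$\dot P\le CR(1+P)$, and $P(0)\le2e^{-2r}(n_0+1)\le2$ implies $P\le C$.
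Now $u\le\frac12\sum_m{\rm Tr}\,Qx_m^2Q\tilde\rho+P+1$, and $W$ is an
increasing convex function of $x^2$ that vanishes at zero. Jensen's
inequality turns Eq.~(\ref{udot}) into
\begin{equation}
\dot u\le R\big[1-c\,y\ln^2(1+y)\big],\qquad y=(u-C)_+.
\end{equation}
The integral $\int^\infty dy/(y\ln^2y)$ converges. Therefore
$u(1/R)\le C$, however large $u(0)$ is. From then on $\tilde\rho$
satisfies Eq.~(\ref{drift}), which gives
\begin{equation}
\int_0^Tdt\,{\rm Tr}\,Q\tilde\rho\le(C+3DT)/R.\label{aux}
\end{equation}

It remains to return to $\rho$. We represent Eq.~(\ref{master}) by a
unitary evolution of a vector $\Psi$ of field, atoms, and bath. Adding
$-\frac12R\delta N\tilde\Psi$ to the Schr\"odinger equation gives a
vector $\tilde\Psi$ that represents $\tilde\rho$. For $t<1/R$,
\begin{equation}
\frac d{dt}\|\Psi-\tilde\Psi\|^2
=R\delta\,{\rm Re}\bra{\Psi-\tilde\Psi}N\ket{\tilde\Psi}
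\le\frac{R\delta}4\ave N,
\end{equation}
and afterwards the distance is constant. By Eqs.~(\ref{rescale}) and
(\ref{drift}), $\ave N\le e^{2r}(n_0+1)$ in this interval, so
$\|\Psi-\tilde\Psi\|^2\le C(n_0+1)r^2e^{-r}$. Finally,
$1-F\le2\|Q\tilde\Psi\|^2+2\|\Psi-\tilde\Psi\|^2$. With
Eqs.~(\ref{aux}) and (\ref{eta}), this proves Eq.~(\ref{main}).

We now show that no protocol does better. We allow arbitrary drives on
the atoms, entanglement between them, and measurement with feedback,
without postselection. We assume that the lost photons are not
recovered, that arrival and transit times do not depend on the field,
and that the mean number of atoms inside never exceeds $\eta$. Fix a
record of these times, with $\nu(t)$ atoms inside, and purify the whole
protocol to a state $\Psi$. In the input-output
formalism~\cite{Gardiner},
\begin{equation}
\dot a_\lambda=J_\lambda-\frac\kappa2a_\lambda
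-\sqrt\kappa\,a^{\rm in}_\lambda,\qquad
a^{\rm out}_\lambda=a^{\rm in}_\lambda+\sqrt\kappa\,a_\lambda,
\end{equation}
with $a^{\rm in}_\lambda\Psi=0$ and an atomic source that obeys
$\|J_\lambda(t)\|\le g\nu(t)$. Integration shows that
$a_\lambda(T)\Psi$ differs from
$e^{-\kappa(T-s)/2}a^{\rm out}_\lambda(s)\Psi/\sqrt\kappa$ by at most
$g\int_s^T\nu\,dt$ in norm. Averaging over $T-t_0<s<T$ gives
\begin{equation}
\|(a_\lambda-w\,o_\lambda)\Psi\|\le\Theta,\quad
w\le\frac1{\sqrt{\kappa t_0}},\quad
\overline\Theta\le\frac{\eta gt_0}2.\label{leak}
\end{equation}
Here $o_\lambda$ is a normalized mode of the leaked field, which
commutes with all cavity operators at time $T$. Thus the environment
holds a copy of the field amplitude, and the atoms cannot change the
field fast enough to make that copy obsolete. Equation~(\ref{leak})
holds for $T\ge t_0$. For an initially empty cavity it holds for all
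$T$, since the vacuum can be continued to negative times. In that case
its first inequality also holds with $w=0$ and
$\overline\Theta\le\eta gT$.

Write $\Psi=\psi\otimes\chi+\Psi_\perp$, with $\Psi_\perp=Q\Psi$ and
$\epsilon=\|\Psi_\perp\|^2$. We project $(a_1-wo_1)\Psi$ on $\psi$, and
also take its overlap with $(a_1\psi/\sinh r)\otimes\chi$. Using
$\|a_1^\dag\psi\|=\cosh r$, the photon-number spread $\sinh r\cosh r$,
and $\|o_1^\dag\chi\|\le1+\|o_1\chi\|$, we find
\begin{align}
w\|o_1\chi\|&\le\Theta+\sqrt\epsilon\cosh r,\\
(1-\epsilon)\sinh r&\le\Theta
+\sqrt\epsilon\,\big(\cosh r+w+w\|o_1\chi\|\big).\nonumber
\end{align}
We combine these, use $\epsilon\le\sqrt\epsilon\le1$, and average over
records:
\begin{equation}
\sinh r\le2\overline\Theta+\sqrt{1-F}\,(w+3\cosh r).
\end{equation}
The choices $w=0$ and $t_0=\sinh r/3\eta g$ give, respectively,
\begin{equation}
T\ge\frac{e^r}{11\eta g},\qquad
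1-F\ge c\min\Big(1,\frac{\kappa e^{3r}}{\eta g}\Big),\label{limits}
\end{equation}
where the first bound refers to reaching $F\ge0.98$ from the vacuum.
That bound is the known limit on the growth of a field amplitude, see,
e.g., Ref.~\cite{Furches}. The second is, to our knowledge, new. They
match the first two terms of Eq.~(\ref{main}).

Equation~(\ref{leak}) also limits the EPR variance of any state, pure
or not. The operator $Y=(a_1-wo_1)+(a_2-wo_2)^\dag$ commutes with its
adjoint, as does $B$, and $[Y,B^\dag]=2$. For each record the
uncertainty relation gives $V^{-1/2}\le\|Y\Psi\|\le1+w+2\Theta$. The
variance of a mixture is at least the mean variance. Jensen's
inequality and the choice $t_0^3=1/(\kappa\eta^2g^2)$ then yield
\begin{equation}
V\ge\big[1+2(\eta g/\kappa)^{1/3}\big]^{-2}.\label{floor}
\end{equation}
The exponent $2/3$ also governs the tracking of a diffusing optical
phase~\cite{BHW}. Weak-coupling formulas~\cite{P07,Kronwald}, pushed to
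the edge of their validity, suggest that it is attainable, and the
plain atoms alone do attain it. They give
${\cal R}^\dag N^2\le-RN/3$. Decay gives
${\cal L}^\dag N^2=2N{\cal L}^\dag N
+\kappa\sum_\lambda[N,a_\lambda]^\dag[N,a_\lambda]$. The last sum equals
$N_{2r}$, so Eq.~(\ref{rescale}) implies
${\cal L}^\dag N^2\le D(2N+1)$. We choose $r$ such that $D=R/9$, where
now $R=\eta ge^{-r}/2$. At steady state $\ave N\le1$, and therefore
$V\le4e^{-2r}<28(\kappa/\eta g)^{2/3}$.

If a schedule is allowed, the optimal time can also be reached with
plain atoms only. Sweeping the steady state is a known
strategy~\cite{steering}; here the transit time must be swept with it.
Take $\kappa=0$ and an empty cavity. Stage $k=1,\dots,M$, with
$M=\lceil r/\ln2\rceil$, has squeezing $r_k=r-(M-k)\ln2$, mean transit
time $e^{r_k}/g$, rate $R_k=\eta ge^{-r_k}/2$ per class, and duration
$t_k$. We set $r_0=0$. In the target of stage $k-1$, each $n_j$ of
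stage $k$ is geometrically distributed with ratio
$q\le\tanh^2(\ln2)=9/25$. By Eq.~(\ref{sin}), quanta leave each
occupied mode at a rate of at least $R_k/3$. Comparison with a Poisson
process, as in Ref.~\cite{P10}, shows that this state ends the stage
with a mean number of excitations of at most
\begin{equation}
\frac{2q}{1-q}\,e^{-(1-q)R_kt_k/3}
\le\frac98\,e^{-16R_kt_k/75}\equiv\epsilon_k.
\end{equation}
Let $O$ be $N_{r_k}$ evolved through the stage in the Heisenberg
picture. Then $0\le O\le N_{r_k}\le4N_{r_{k-1}}+3$, which is at most
$7N_{r_{k-1}}$ on states orthogonal to the previous target. By the
triangle inequality, the actual excitation number $u_k$ after stage $k$
obeys $\sqrt{u_k}\le\sqrt{\epsilon_k}+\sqrt{7u_{k-1}}$, with $u_0=0$.
Choosing $t_k$ such that $\epsilon_k=28^{k-M}\epsilon/4$ gives
$1-F\le u_M\le\epsilon$, in a total time
\begin{equation}
T=\sum_kt_k\le\frac{19\,e^r}{\eta g}\ln\frac{126}\epsilon.\label{ramp}
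\end{equation}

We finally discuss the requirements. The limits (\ref{limits}) and
(\ref{floor}) follow from the bare atom-field coupling. The protocols
rely in addition on the dressed-state Hamiltonians and on
Eq.~(\ref{master}). We have treated the classical fields as strong
compared with $ge^r$, and the rotations and transfers between zones as
instantaneous. The atoms must remain coherent for a time of order
$e^r/g$, which is $0.13$~ms for $r=3$ and $g/2\pi=25$~kHz.
Equation~(\ref{master}) neglects cavity decay during a transit and
overlaps between transits. This requires $\eta\ll1$, and
$\eta r^3\ll1$ if all classes arrive as independent Poisson streams.

The constants in Eq.~(\ref{main}) have not been optimized, and those
produced by our proof are very large. That result establishes a scaling
law, and we do not claim that it improves present experiments or that
its $1/\epsilon$ dependence is optimal. The stepped scheme is the more
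practical one. For $g\tau=1$, where $\tau$ is the transit time, the
estimate of Ref.~\cite{P07} reads $2e^{2r}\ln(2\bar n/\epsilon)/\eta g$.
At $\epsilon=0.02$ and equal $\eta$, the guaranteed time (\ref{ramp})
is shorter from $r\approx2.4$ on, and the gain then grows at least as
$e^r$.

In conclusion, a stationary stream of independent atoms can prepare an
EPR state in a time proportional to $\sqrt{\bar n}$, and hold it
against cavity decay with an infidelity of order
$\kappa\bar n^{3/2}/\eta g$. Neither scaling can be improved by pulse
shaping, entangled atoms, or measurement-based feedback. The additional
slowdown of earlier atomic reservoirs is therefore not a property of
dissipative preparation as such. It comes from removing the excitations
of the target modes one at a time.

\end{document}
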